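\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Semi-regular maps realize every countable partial order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Semi-regular (or coarsely light) maps, introduced by Benjamini, Schramm and Tim\'ar, define a preorder on graphs of bounded degree along which asymptotic dimension is monotone. We prove that for each $n\geq 2$ the finitely generated groups strictly between $\ZZ^n$ and $\ZZ^{n+1}$ form continuum many classes and realize every countable partial order. For general graphs this happens already between $\ZZ$ and $\ZZ^2$. The main tool is that homological dimension, with any coefficients, is monotone under these maps. We also show that the order has no maximal element.
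\end{abstract}

\maketitle

\section{Introduction}

One way to compare two infinite graphs, or two finitely generated groups, is to ask whether the first maps to the second without crushing any large connected piece. Such a map may identify distant points, so growth and isoperimetry do not obstruct it: a regular tree folds onto a ray. Dimension does obstruct it. This paper is about what else does.

All graphs below are connected and of bounded degree, and a finitely generated group is identified with any of its Cayley graphs. An \textit{$r$-path} is a finite sequence of vertices in which consecutive terms are at distance at most $r$.

\begin{definition}\label{def:sreg}
A map $f\colon X\to Y$ between graphs is \textit{semi-regular} if it is Lipschitz and, for each $r$, the $r$-paths in $X$ whose images have diameter at most $r$ have uniformly bounded diameter. We write $X\preceq Y$ if there is such a map, and $X\prec Y$ if in addition $Y\not\preceq X$.
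\end{definition}

Benjamini, Schramm and Tim\'ar \cite{BST} introduced these maps, showed that the asymptotic dimension $\asdim$ is monotone under them, and raised several questions about the resulting order. We use the formulation of Dydak and Weighill \cite{DW}, who call the maps \textit{coarsely light}. Hume and Patil recently answered two of the questions in \cite{BST} by finding the largest class in each dimension.

\begin{theorem}[Hume--Patil \cite{HP}]\label{thm:HP}
A graph $X$ has $\asdim X\leq n$ if and only if $X\preceq\ZZ^n$.
\end{theorem}

This leaves open what lies between the classes of $\ZZ,\ZZ^2,\ZZ^3,\dots$. Is a finite asymptotic dimension a complete invariant? If not, how many classes share it, and how are they arranged? Our main theorem shows that there are as many as there could be, and that every countable arrangement occurs.

\begin{theorem}\label{thm:groups}
Let $n\geq 2$. Among the finitely generated groups $G$ with $\ZZ^n\prec G\prec\ZZ^{n+1}$, there are
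\begin{enumerate}[(i)]
\item $2^{\aleph_0}$ pairwise incomparable groups, and
\item for each countable partially ordered set $\Pi$, groups $G_a$ $(a\in\Pi)$ such that $G_a\preceq G_b$ if and only if $a\leq b$.
\end{enumerate}
Moreover, every finite partial order is realized by hyperbolic groups of asymptotic dimension $3$.
\end{theorem}

Every infinite graph contains a ray, onto which $\ZZ$ folds, so nothing lies strictly between the finite graphs and $\ZZ$. For general graphs, the next interval already contains the subsets of a countable set ordered by inclusion.

\begin{theorem}\label{thm:graphs}
For each non-empty set $P$ of primes there is a graph $X_P$ of degree at most $5$ with $\ZZ\prec X_P\prec\ZZ^2$, such that $X_P\preceq X_Q$ if and only if $P\subseteq Q$.
\end{theorem}

We do not know whether any \textit{Cayley} graph lies strictly between $\ZZ$ and $\ZZ^2$.

For the more restrictive class of regular maps (Lipschitz maps with uniformly finite fibers), Hume \cite{Hume} found continuum many classes of groups using separation profiles. His groups contain expanders, and so have infinite asymptotic dimension. Separation profiles are not monotone under semi-regular maps, and we need a different invariant.

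\subsection{Homological dimension}
Light maps between compact spaces do not lower cohomological dimension, and Pontryagin's surfaces show that this dimension depends on the coefficients. We use large-scale versions of both classical facts. For groups, the first takes the following form, where $\hd_k$ is homological dimension over a non-zero commutative ring $k$.

\begin{theorem}\label{thm:hd}
If $G$ and $H$ are finitely generated groups with $G\preceq H$ and $\hd_k G<\infty$, then $\hd_k G\leq\hd_k H$.
\end{theorem}

For coarse embeddings this is a theorem of Sauer \cite{Sauer}, following Shalom \cite{Shalom}, and in that setting it also holds for cohomological dimension. Here it does not: the lamplighter group $(\ZZ/2)\wr\ZZ$ has rational cohomological dimension $2$ and projects semi-regularly onto $\ZZ$. The same example with $k=\FF_2$ shows that the finiteness hypothesis is needed.

We deduce Theorem \ref{thm:hd} from the monotonicity of a dimension $\dim_k$ that is defined for all graphs. It is in the spirit of the coarse cohomological dimensions of Dranishnikov \cite{Dr09} and Margolis \cite{Margolis}. Large-scale analogs of Pontryagin's construction also appear in \cite{Dr09}.

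\subsection{Infinite-dimensional graphs}
Our last result says that Theorem \ref{thm:HP} has no counterpart for $n=\infty$.

\begin{theorem}\label{thm:nomax}
For every graph $Y$ there is a finitely generated group $G$ with $G\not\preceq Y$. Hence $Y\prec Y\times G$, and there is no maximal class, either of graphs or of groups.
\end{theorem}

Obstructions to universality for coarse embeddings were found by Tucker-Drob \cite{TD}. Our proof combines a counting argument with Osajda's embedding theorem \cite{Osajda}, a strategy used for twin-width in \cite{BGTT}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects background and defines $\dim_k$. Theorems \ref{thm:hd}, \ref{thm:groups}, \ref{thm:graphs} and \ref{thm:nomax} are proved, in this order, in Sections \ref{sec:hd} through \ref{sec:nomax}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
A graph is viewed as its vertex set with the path metric, and $B(x,r)$ denotes a closed ball. Scales and Lipschitz constants of maps between graphs are taken to be positive integers. The \textit{$r$-components} of a subset are its classes under the relation of being joined by an $r$-path inside it. Definition \ref{def:sreg} says that, for all $r$ and $\rho$, the $r$-components of the sets $f^{-1}(B(y,\rho))$ are uniformly bounded.

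Semi-regular maps are closed under composition. Regular maps, including quasi-isometries and inclusions of finitely generated subgroups, are semi-regular.

\subsection{Asymptotic dimension}
A metric space has $\asdim\leq n$ if, for each $r$, it can be colored with $n+1$ colors so that monochromatic $r$-paths have uniformly bounded diameter. Asymptotic dimension is subadditive under products. We also use the following facts.
\begin{enumerate}[({A}1)]
\item A finite union of sets of $\asdim\leq n$ has $\asdim\leq n$ \cite{BD}.
\item Let $X$ be a union of isometric copies $X_\alpha$ of a space of $\asdim\leq n$. Suppose that for each $r$ there is $Y\subseteq X$ with $\asdim Y\leq n$ such that the sets $X_\alpha\setminus Y$ are more than $r$ apart. Then $\asdim X\leq n$ \cite{BD}.
\item The asymptotic dimension of a countable group, in any proper left-invariant metric, is the supremum of those of its finitely generated subgroups \cite{DS}.
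\item For finitely generated groups, $\asdim(A*B)\leq\max\{\asdim A,\asdim B,1\}$ \cite{BDK}.
\end{enumerate}

For completeness, we include a proof of the half of Theorem \ref{thm:HP} that we need. It uses the lacunary sum from David's proof of the analogous theorem for Nagata dimension \cite{David}.

\begin{lemma}\label{lem:fold}
If $X$ is a graph with $\asdim X\leq n$, then $X\preceq\ZZ^n$.
\end{lemma}
\begin{proof}
For $j\geq1$, choose inductively a scale $r_j$ and a coloring $X=A_{j,0}\cup\dots\cup A_{j,n}$ whose monochromatic $3r_j$-paths have diameter at most $D_j$. We require $r_1\geq 20$ and $r_l\geq 20^l(D_j+3r_j)$ for all $j<l$. Fix $x_0\in X$, and for $1\leq i\leq n$ set
$$\phi_{j,i}(x)=\max\Big\{0,\,1-\frac{\dist(x,A_{j,i})}{r_j}\Big\},\qquad f_i(x)=\sum_{j\geq1}10^j\big(\phi_{j,i}(x)-\phi_{j,i}(x_0)\big).$$
Each $f_i$ is $1$-Lipschitz, so $f=(\lfloor f_1\rfloor,\dots,\lfloor f_n\rfloor)$ is Lipschitz.

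Given $r$, fix $j$ with $10^j>2(r+2)$, so that $r_j\geq r$. Suppose that an $r$-path $\gamma$ has diameter greater than $D_j+2r_j$, while $f(\gamma)$ has diameter at most $r$. After shortening $\gamma$, we may assume that its diameter is at most $D_j+3r_j$. Along $\gamma$, the terms of $f_i$ beyond the $j$th then vary by at most $1$ in total, and the earlier terms by at most $10^j/9$. So $\phi_{j,i}$ varies by less than $1$ along $\gamma$.

If $\gamma$ meets $A_{j,i}$ for some $i\geq1$, it therefore stays within $r_j$ of $A_{j,i}$, and has diameter at most $D_j+2r_j$. Otherwise $\gamma\subseteq A_{j,0}$, and it has diameter at most $D_j$. Both cases are contradictions.
\end{proof}

\subsection{Homological dimension of graphs}
Let $C_i(X)$ be the free $k$-module on the tuples $(x_0,\dots,x_i)$ of vertices of $X$, with the usual boundary map and augmentation. Let $C^r_*(X)$ be the subcomplex spanned by the tuples of diameter at most $r$. All chain maps are required to preserve augmentation. A linear map $u\colon C^r_i(X)\to C_j(X)$ is \textit{controlled} if there is a $D$ such that, for each tuple $\sigma=(x_0,\dots,x_i)$, the chain $u(\sigma)$ involves only vertices of $B(x_0,D)$.

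\begin{definition}
An \textit{$n$-flattening at scale $r$} is a chain map $u\colon C^r_*(X)\to C_*(X)$ that is controlled in each degree and vanishes in degrees above $n$. We let $\dim_k X$ be the least $n\geq0$ such that $X$ has $n$-flattenings at all scales, or $\infty$ if there is no such $n$.
\end{definition}

\begin{lemma}\label{lem:homotopy}
For each $n$-flattening $u$ at scale $r$, there are controlled maps $h\colon C^r_i(X)\to C_{i+1}(X)$ with $\partial h+h\partial=\mathrm{id}-u$.
\end{lemma}
\begin{proof}
Put $h=0$ in degree $-1$ and use induction. For $\sigma=(x_0,\dots,x_i)$, the chain $z=\sigma-u\sigma-h\partial\sigma$ is a cycle of the augmented complex, supported uniformly close to $x_0$. Define $h\sigma$ by prefixing $x_0$ to every tuple of $z$. Then $\partial h\sigma=z$.
\end{proof}

\section{Proof of Theorem \ref{thm:hd}}\label{sec:hd}
Theorem \ref{thm:hd} is immediate from the two propositions of this section.

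\begin{proposition}\label{prop:monotone}
If $X\preceq Y$, then $\dim_k X\leq\dim_k Y$.
\end{proposition}
\begin{proof}
Let $f\colon X\to Y$ be semi-regular and $L$-Lipschitz, and let $n=\dim_kY<\infty$. Fix $r$. Let $v$ be an $n$-flattening of $Y$ at scale $Lr$, controlled by $D$ in all degrees.

For each $y\in Y$, choose a point in each $r$-component of $f^{-1}(B(y,D))$. For $x\in f^{-1}(B(y,D))$, write $c(y,x)$ for the point chosen in the component of $x$. Since $f$ is semi-regular, $d(x,c(y,x))$ is uniformly bounded.

Given a tuple $\sigma=(x_0,\dots,x_i)$ of diameter at most $r$, let
$$Y_\sigma=B(f(x_0),D)\cup\dots\cup B(f(x_i),D).$$
Define $c_\sigma\colon Y_\sigma\to X$ by $c_\sigma(y)=c(y,x_j)$, where $j$ is any index with $d(y,f(x_j))\leq D$. The choice of $j$ does not matter, because any two eligible entries are within distance $r$ and hence lie in the same $r$-component of $f^{-1}(B(y,D))$. In particular, if $\tau$ is a face of $\sigma$, then $Y_\tau\subseteq Y_\sigma$ and $c_\sigma$ extends $c_\tau$.

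The chain $vf_*\sigma$ involves only vertices of $Y_\sigma$, so we may set
$$u(\sigma)=(c_\sigma)_*\,vf_*\sigma.$$
If $\partial\sigma=\sum_j(-1)^j\tau_j$, then
$$\partial u(\sigma)=\sum_j(-1)^j(c_\sigma)_*\,vf_*\tau_j=\sum_j(-1)^j(c_{\tau_j})_*\,vf_*\tau_j=u(\partial\sigma).$$
The map $u$ preserves augmentation, is controlled, and vanishes above degree $n$. It is therefore an $n$-flattening of $X$ at scale $r$.
\end{proof}

\begin{proposition}\label{prop:compare}
If $G$ is a finitely generated group with $\hd_kG<\infty$, then $\dim_kG=\hd_kG$.
\end{proposition}
\begin{proof}
Let $n=\hd_kG$. The complex $C_*=C_*(G)$ is the standard free resolution of $k$ over $kG$, and each $C^r_i$ is a finitely generated free $kG$-module.

We first construct flattenings. The module $Z=C_n/\partial C_{n+1}$ is flat, and $N=C^r_n/\partial C^r_{n+1}$ is finitely presented. A map from a finitely presented module to a flat module factors through a free module \cite{Lazard}. Hence the natural map $N\to Z$ lifts to $C_n$. Let $u$ be the composition $C^r_n\to N\to C_n$ in degree $n$, the inclusion in lower degrees, and zero in higher degrees. This is a chain map. It is controlled because it is equivariant and there are finitely many orbits of tuples in each degree of $C^r_*$. Thus $\dim_kG\leq n$.

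Next, choose a right $kG$-module $M$ with $H_n(G;M)\neq0$. Let $M'$ be the module of all functions $\varphi\colon G\to M$, with the action $(\varphi g')(g)=\varphi(gg'^{-1})$. The formula $m\mapsto(g\mapsto mg^{-1})$ embeds $M$ in $M'$. Since $H_{n+1}(G;M'/M)=0$, we have $H_n(G;M')\neq0$.

The map $\varphi\otimes\sigma\mapsto\sum_g\varphi(g)\,g\sigma$ identifies $M'\otimes_{kG}C^r_*$ with the complex of all, possibly infinite, $M$-linear combinations of tuples of diameter at most $r$. So for some $r$ there is such an $n$-cycle $z$ that is not the boundary of any infinite chain whose tuples have bounded diameter. As balls are finite, controlled maps extend to infinite chains, and so does the identity of Lemma \ref{lem:homotopy}. If $\dim_kG<n$, then a flattening at scale $r$ gives $uz=0$ and hence $z=\partial hz$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:groups}}\label{sec:groups}

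\subsection{The building blocks}
We start from the following known examples.

\begin{proposition}\label{prop:gamma}
For each prime $p$ there is a torsion-free hyperbolic group $\Gamma_p$ with $\asdim\Gamma_p=3$ and $\hd_{\FF_p}\Gamma_p=3$, while $\hd_k\Gamma_p=2$ for $k=\QQ$ and for $k=\FF_q$, $q\neq p$ prime.
\end{proposition}

Indeed, Dranishnikov \cite{Dr99} constructed a hyperbolic Coxeter group whose boundary is the mod $p$ Pontryagin surface. Let $\Gamma_p$ be a torsion-free subgroup of finite index. The surface has covering dimension $2$, and its cohomological dimension is $2$ over $\FF_p$ and $1$ over the other prime fields. For a torsion-free hyperbolic group, the homological and cohomological dimensions over $k$ agree, and exceed the cohomological dimension of the boundary over $k$ by one \cite{BM}. The asymptotic dimension exceeds the covering dimension of the boundary by one \cite{BL}.

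We will put infinitely many of the $\Gamma_p$ in one finitely generated group. To control its asymptotic dimension, we need a variant of results of Dranishnikov \cite{Dr08} and Tselekidis \cite{Tselekidis} that allows an infinitely generated base group. The proof follows their method of cutting along edge groups.

\begin{lemma}\label{lem:hnn}
Let $G$ be a finitely generated group that is an HNN extension of a group $H$ over a subgroup $C$, with $\asdim H\leq3$ and $\asdim C\leq1$. Then $\asdim G\leq3$.
\end{lemma}
\begin{proof}
Let $T$ be the Bass--Serre tree, $v$ a vertex with stabilizer $H$, and $e_0$ an edge with stabilizer $C$. The action is transitive on vertices and on edges, and $\pi(g)=gv$ is $L$-Lipschitz for some $L$. For an edge $e$, put
$$U_e=\{g\in G: e\text{ separates }v\text{ from }gv\},\qquad\delta_e(g)=\dist(g,G\setminus U_e).$$
If $0<\delta_e(g)\leq\rho$, then $g^{-1}e$ is one of the finitely many edges on the segments $[v,av]$ with $|a|\leq\rho$. Hence there is a $\rho'$, depending only on $\rho$, such that
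\begin{enumerate}[(a)]
\item $\{0<\delta_e\leq\rho\}$ lies within $\rho'$ of the coset $\{g:ge_0=e\}$ of $C$, and
\item $\{0<\delta_e\leq\rho\}$ lies within $\rho'$ of $\pi^{-1}(w)$, for either endpoint $w$ of $e$.
\end{enumerate}

We claim that $W_j=\pi^{-1}(B(v,j))$ has $\asdim\leq3$ for all $j$. This holds for $W_0=H$. The set $W_{j+1}$ is a union of fibers of $\pi$, each a coset of $H$. Suppose that $g\in W_{j+1}\setminus W_j$ is within $\rho$ of a point in another of these fibers. Then $0<\delta_e(g)\leq\rho$ for the last edge $e$ of $[v,gv]$, so by (b) the point $g$ is within $\rho'$ of $W_j$. The claim follows by induction from (A2).

Now fix $r$ and an integer $m>4rL$. Let $\mathcal{E}$ be the set of edges whose distance from $v$ is a multiple of $m$. For $e\in\mathcal{E}$, put
$$Z^1_e=\{r<\delta_e\leq2r\},\qquad Z^2_e=\{2r<\delta_e\leq3r\},\qquad Z_e=Z^1_e\cup Z^2_e.$$
Distinct sets $Z_e$ and $Z_{e'}$ are more than $r$ apart. This is clear if $U_e$ and $U_{e'}$ are disjoint. If instead $U_{e'}\subseteq U_e$, then $\delta_e>4r$ on $U_{e'}$.

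By (a), we can color each $Z^1_e$ with the colors $1,2$ and each $Z^2_e$ with the colors $3,4$, so that monochromatic $r$-paths in $Z=\bigcup_{e\in\mathcal{E}}Z_e$ have diameter at most some $D$.

Divide $G\setminus Z$ into regions according to the set $\tau(g)=\{e\in\mathcal{E}:\delta_e(g)>3r\}$. The edges of $\tau(g)$ lie on $[v,gv]$, and they include every edge of $\mathcal{E}$ on this segment at distance at least $3rL$ from $gv$. So each region lies in a translate of $W_{m+3rL}$. Color each region with $1,2,3,4$ so that its monochromatic $(D+2r)$-paths have diameter at most some $D'$, the same for all regions.

Let $\gamma$ be a monochromatic $r$-path in $G$. It cannot meet both $\{\delta_e\leq r\}$ and $\{\delta_e>3r\}$ for any $e\in\mathcal{E}$, since it would then meet both $Z^1_e$ and $Z^2_e$. So its points outside $Z$ lie in a single region, where they form a $(D+2r)$-path. Therefore $\gamma$ has diameter at most $D'+2D+2r$.
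\end{proof}

\subsection{A self-similar embedding construction}
We use a version of the Higman--Neumann--Neumann embedding \cite{HNN}. Let $F$ be free on $s,x,y$. The elements $x_i=s^ixs^{-i}$ and $y_i=s^iys^{-i}$ $(i\in\ZZ)$ form a free basis of the normal closure $N$ of $\{x,y\}$. Let $K$ be a group generated by a sequence $\mathbf{g}=(g_i)_{i\geq1}$, in which trivial terms are allowed. Define
$$G(\mathbf{g})=\langle K*F,\ t\mid tx_it^{-1}=g_iy_i\ \ (i\geq1)\rangle.$$
The retraction $K*F\to F$ shows that the elements $g_iy_i$ freely generate a subgroup $C'$. So $G(\mathbf{g})$ is an HNN extension of $K*F$ over the free group $C=\langle x_i:i\geq1\rangle$. It contains $K$ and is generated by $s,x,y,t$.

\begin{lemma}\label{lem:subgroup}
For each $m\geq1$, the group $G((g_{mi})_{i\geq1})$ embeds in $G(\mathbf{g})$.
\end{lemma}
\begin{proof}
Let $K_m=\langle g_{mi}:i\geq1\rangle$ and $F_m=\langle s^m,x,y\rangle$. The group $F_m\cap N$ is generated by those $x_i,y_i$ with $m\mid i$. Applying the retraction to $F$, we get
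$$(K_m*F_m)\cap C=\langle x_{mi}:i\geq1\rangle,\qquad(K_m*F_m)\cap C'=\langle g_{mi}y_{mi}:i\geq1\rangle.$$
Consider the homomorphism that sends $s$ to $s^m$ and is the identity on $K_m$, $x$, $y$ and $t$. By the two equalities, it takes reduced words of the first HNN extension to reduced words of the second. By Britton's lemma it is injective.
\end{proof}

\begin{proposition}\label{prop:family}
Let $\mathcal{P}$ be a countable family of non-empty sets of primes. There are finitely generated groups $G_P$, one for every non-empty set $P$ of primes, such that
\begin{enumerate}[(i)]
\item $G_P$ contains $\ZZ^2$, and $\asdim G_P\leq3$;
\item for a prime field $k$, $\hd_kG_P$ is $3$ if the characteristic of $k$ is in $P$, and $2$ otherwise;
\item $G_P$ embeds in $G_Q$ whenever $P\in\mathcal{P}$ and $P\subseteq Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each prime $p$, fix finitely many generators $a_{p,j}$ of $A_p=\Gamma_p*\ZZ^2$. Choose distinct auxiliary primes $\ell_{p,j}$, one for each of these generators, and $m_S$, one for each $S\in\mathcal{P}$. Call a pair $(p,\nu)$ \textit{$P$-admissible} if $p\in P$ and $\nu$ is a product of primes $m_S$ with $p\in S$. Repeated factors and $\nu=1$ are allowed.

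Let $K_P$ be the free product of copies $A_{p,\nu}$ of $A_p$, one for each $P$-admissible pair. If $i=\ell_{p,j}\nu$ with $(p,\nu)$ $P$-admissible, let $g^P_i$ be the copy of $a_{p,j}$ in $A_{p,\nu}$. For all other $i$, let $g^P_i=1$. Set $G_P=G((g^P_i)_{i\geq1})$.

By (A3) and (A4), $\asdim(K_P*F)\leq3$. So (i) follows from Lemma \ref{lem:hnn}.

Homological dimension is monotone on subgroups, and the Mayer--Vietoris sequence of an HNN extension over a free group (see \cite{Bieri}) gives
$$\hd_kK_P\leq\hd_kG_P\leq\max\{\hd_k(K_P*F),2\}.$$
In degrees at least $2$, the homology of a free product is the direct sum of the homologies of the factors. Both bounds are therefore equal to $\sup_{p\in P}\hd_k\Gamma_p$, and (ii) follows from Proposition \ref{prop:gamma}.

Finally, let $P\in\mathcal{P}$ and $P\subseteq Q$. A pair $(p,m_P\nu)$ is $Q$-admissible if and only if $(p,\nu)$ is $P$-admissible. Hence $g^P_i\mapsto g^Q_{m_Pi}$ extends to an isomorphism from $K_P$ onto the subgroup of $K_Q$ generated by the $g^Q_{m_Pi}$. Lemma \ref{lem:subgroup} gives (iii).
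\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Assign distinct primes $p_c$ to the elements $c\in\Pi$, and let $P_a=\{p_c:c\leq a\}$. Then $P_a\subseteq P_b$ if and only if $a\leq b$. Apply Proposition \ref{prop:family} with $\mathcal{P}=\{P_a:a\in\Pi\}$, and put $H_P=G_P\times\ZZ^{n-2}$.

The group $H_P$ contains $\ZZ^n$ and has $\asdim\leq n+1$, so $\ZZ^n\preceq H_P\preceq\ZZ^{n+1}$ by Lemma \ref{lem:fold}. A direct factor $\ZZ$ adds one to homological dimension. So $\hd_kH_P$ is $n+1$ when $k=\FF_p$ with $p\in P$, and $n$ for every other prime field.

We now apply Theorem \ref{thm:hd} three times. With $k=\QQ$, it gives $\ZZ^{n+1}\not\preceq H_P$. With $k=\FF_p$ and $p\in P$, it gives $H_P\not\preceq\ZZ^n$. With $p\in P\setminus Q$, it gives $H_P\not\preceq H_Q$.

Part (i) follows by choosing $2^{\aleph_0}$ sets of primes none of which contains another. Part (ii) holds for the groups $H_{P_a}$, by Proposition \ref{prop:family}(iii).

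If $\Pi$ is finite, use instead the free product of the groups $\Gamma_p$ with $p\in P_a$. These free products are hyperbolic and have asymptotic dimension $3$. Inclusions of subgroups and Theorem \ref{thm:hd} show as before that they realize $\Pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:graphs}}\label{sec:graphs}

\subsection{Large-scale Pontryagin surfaces}
Fix a prime $p$. Subdivide an equilateral triangle $\Delta$ into $16$ congruent triangles, and remove the interior of the one that is disjoint from $\partial\Delta$. Along its boundary circle, attach the mapping cylinder of a degree $p$ map to another circle, triangulated without subdividing the attaching circle. Call the resulting complex $M$, and write $\partial M$ for the subdivided $\partial\Delta$.

The complex $M$ deformation retracts to a circle, around which $\partial M$ winds $p$ times. Thus:
\begin{enumerate}[({M}1)]
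\item Over $\FF_p$, the cycle $\partial M$ is a boundary in $M$.
\item Over a field of any other characteristic, no non-zero $1$-chain in $\partial M$ is a boundary in $M$.
\end{enumerate}
We give complexes the path metric in which each triangle is equilateral with side $1$. Barycentric coordinates are then $2$-Lipschitz. Sending all new vertices of the cylinder to one vertex of the removed triangle defines a simplicial map from $M$ to the subdivided $\Delta$. As a map $M\to\Delta$, it is $\frac13$-Lipschitz.

Let $K$ be a complex that is a union of triangles, each with an ordering of its vertices. Let $K'$ be obtained by replacing every triangle with a copy of $M$, according to this ordering. Fix orderings for $\Delta$ and for the triangles of $M$, so that the operation can be iterated, and write $K^{(j)}$ for the $j$th iterate. Identifying $\Delta$ with one triangle of $M=\Delta'$ gives inclusions $\Delta\subseteq\Delta^{(1)}\subseteq\Delta^{(2)}\subseteq\cdots$. From now on, $K$ denotes their union and $Y_p$ its $1$-skeleton.

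The graph $Y_p$ has bounded degree. Indeed, the operation preserves the number of triangles at an old vertex, and along each piece of an old edge. A new vertex on an old edge lies in three times as many triangles as that edge did. Every other new vertex or edge lies in just one copy of $M$.

Since $K'\cong K$, for each $j$ we may write $K=(K_j)^{(j)}$, where $K_j\cong K$ and $K_j=(K_{j+1})'$. The vertices of $K_j$ are vertices of $K$. Each triangle of $K_j$ is replaced in $K$ by a copy of $\Delta^{(j)}$, which we call a \textit{$j$-block}. Let $D_j$ be the diameter of its $1$-skeleton. Iterating the map $M\to\Delta$ gives a $3^{-j}$-Lipschitz map $\theta_j\colon K\to K_j$. It sends each $j$-block into the corresponding triangle, and the boundary of the block homeomorphically onto the boundary of that triangle.

Below, oriented simplicial chains are viewed as elements of $C_*$ by means of a total order on the vertices.

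\begin{lemma}\label{lem:Yp}
The graph $Y_p$ has the following properties:
\begin{enumerate}[(i)]
\item $\asdim Y_p\leq2$.
\item $\dim_kY_p\leq1$ for every field $k$ of characteristic other than $p$.
\item $\dim_{\FF_p}Y_p\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $r$, choose $j$ with $2r3^{-j}<\frac1{12}$. For $x\in Y_p$, let $\lambda_1\geq\lambda_2\geq\lambda_3\geq\lambda_4=0$ be the largest barycentric coordinates of $\theta_j(x)$. A vertex of $K_j$ with positive coordinate is within $D_j$ of $x$. When $x$ moves by at most $r$, each coordinate changes by less than $\frac1{12}$.

For (i), note that $\sum_{i=1}^3 i(\lambda_i-\lambda_{i+1})=1$. Color $x$ with an index $i$ for which $\lambda_i-\lambda_{i+1}\geq\frac16$. Along an $r$-path of color $i$, the set of $i$ vertices with the largest coordinates stays the same. So the path has diameter at most $2D_j$.

For (ii), let $\varphi(x)$ be a vertex of $K_j$ with the largest coordinate, which is at least $\frac13$. Then $\varphi$ sends each tuple of diameter at most $r$ into a simplex of $K_j$. It therefore induces a chain map from $C^r_*(Y_p)$ to the simplicial chain complex $S_*(K_j)$.

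By (M2), there is a linear projection $q$ of $S_1(M)$ onto $\partial S_2(M)$ that vanishes on $S_1(\partial M)$. The complex $K_j$ is a union of copies of $M$ glued along their boundaries, so these projections combine to a map $q$ on $S_1(K_j)$. The identity in degree $0$, the map $\mathrm{id}-q$ in degree $1$, and zero in degree $2$ form a chain map of $S_*(K_j)$. Its composition with $\varphi_*$ is a $1$-flattening at scale $r$, controlled by $D_j+D_{j+1}$.

For (iii), suppose that there is a $1$-flattening $u$ at scale $1$ over $\FF_p$, and let $h$ be as in Lemma \ref{lem:homotopy}. Let $z_j$ be the boundary cycle of a $j$-block. By (M1) and induction on $j$, it bounds a simplicial $2$-chain. Hence $uz_j=0$, and $z_j=\partial hz_j$. Every tuple of $hz_j$ lies in a ball of radius $D$ about a vertex of $z_j$, with $D$ independent of $j$.

Let $\psi\colon K\to\RR^2$ be $\theta_j$ followed by two of the barycentric coordinates of the triangle that corresponds to the block. This map is $4\cdot3^{-j}$-Lipschitz, and it takes $z_j$ once around the boundary of a fixed triangle in $\RR^2$. Extending $\psi$ affinely over the tuples of $hz_j$, we obtain a singular $2$-chain that bounds this loop. For large $j$, the chain misses the center of the triangle. This is impossible, since the loop generates the first homology of the punctured plane.
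\end{proof}

\subsection{Combining primes}
By replacing each vertex of $Y_p$ with a path, we get a quasi-isometric graph of degree at most $3$. Call its vertices \textit{nodes}, subdivide each of its edges into $p$ edges, and denote the result by $\widetilde Y_p$. Lemma \ref{lem:Yp} holds for $\widetilde Y_p$, by Proposition \ref{prop:monotone}. Fix a node in each $\widetilde Y_p$.

Let $X_P$ be the ray $\{0,1,2,\dots\}$ with, for each $p\in P$, the chosen node of $\widetilde Y_p$ glued to the vertex $p^2$. This graph has degree at most $5$.

\begin{lemma}\label{lem:XP}
We have $\asdim X_P\leq2$, and $\dim_kX_P\leq1$ for every field $k$ whose characteristic is not in $P$.
\end{lemma}
\begin{proof}
Fix $r$. Let $A$ be the union of those $\widetilde Y_p\subseteq X_P$ with $p>3r$. These are more than $r$ apart. For $x\in A$, let $\delta(x)$ be the distance to the nearest node, and color $x$ by the parity of $\lfloor\delta(x)/r\rfloor$.

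Along a monochromatic $r$-path in $A$, the number $\lfloor\delta/r\rfloor$ is constant. If it is $0$, the path stays within $r$ of one node. If not, the path stays in one subdivided edge, within two segments of length less than $r$. In both cases it has diameter at most $3r$.

By (A1), we can color $X_P\setminus A$ with three colors, including the two already used, so that its monochromatic $5r$-paths are uniformly bounded. Deleting the points of $A$ from a monochromatic $r$-path in $X_P$ leaves such a $5r$-path. This proves that $\asdim X_P\leq2$.

For the second assertion, observe that any $1$-flattening $u$ can be made the identity in degree $0$. To do so, take $h$ from Lemma \ref{lem:homotopy} and replace $u(x,y)$ by $u(x,y)+h(y)-h(x)$. Such a normalized flattening is a controlled choice of $1$-chains $u(x,y)$ satisfying
$$\partial u(x,y)=y-x\qquad\text{and}\qquad u(x,y)+u(y,z)=u(x,z)$$
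on tuples of the given diameter. In particular, $u(x,x)=0$.

In a graph of girth greater than $6r$, the geodesics from $x$ to $y$, viewed as simplicial chains, give a normalized flattening at scale $2r$. This applies to the ray and to all but finitely many $\widetilde Y_p$. Using Lemma \ref{lem:Yp}(ii) for the others, we obtain normalized flattenings at scale $2r$ on all pieces of $X_P$, with a common control.

Let $\kappa\colon X_P\to X_P$ collapse the ball of radius $r$ about the chosen node in each $\widetilde Y_p$ to that node, and fix all other vertices. It takes each set of diameter at most $r$ to a set of diameter at most $2r$ contained in a single piece. Send $x$ to $\kappa x$, and $(x,y)$ to $u(\kappa x,\kappa y)$, using the flattening of a piece that contains both points. The piece is unique unless $\kappa x=\kappa y$, in which case the value is $0$. This is a $1$-flattening of $X_P$ at scale $r$.
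\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
The graph $X_P$ contains a ray, so $\ZZ\preceq X_P\preceq\ZZ^2$ by Lemmas \ref{lem:XP} and \ref{lem:fold}. If $P\subseteq Q$, then $X_P$ is a subgraph of $X_Q$, and so $X_P\preceq X_Q$.

The remaining assertions follow from Proposition \ref{prop:monotone}. For $p\in P$ we have $\dim_{\FF_p}X_P\geq2$, by Lemma \ref{lem:Yp}(iii). On the other hand, $\dim_{\FF_p}\ZZ=1$, and $\dim_{\FF_p}X_Q\leq1$ if $p\notin Q$. Hence $X_P\not\preceq\ZZ$, and $X_P\not\preceq X_Q$ unless $P\subseteq Q$. Lastly, $\dim_\QQ\ZZ^2=2$ by Proposition \ref{prop:compare}, while $\dim_\QQ X_P\leq1$. So $\ZZ^2\not\preceq X_P$.
\end{proof}

\section{Proof of Theorem \ref{thm:nomax}}\label{sec:nomax}

We use two known results. First, there is a family of $6$-regular expander graphs $E$ with girth at least $c\log n$ and diameter at most $C\log n$, where $n=|E|\to\infty$ \cite{LPS}. Second, consider a sequence of finite connected graphs with uniformly bounded degree, uniformly bounded ratio of diameter to girth, and sufficiently rapidly increasing girth. Osajda \cite{Osajda} proved that every such sequence embeds isometrically in the Cayley graph of a finitely generated group.

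Fix $y_0\in Y$ and a vertex $o$ in each $E$. For an integer $L\geq1$, let $b$ bound the size of the balls of radius $L$ in $Y$, and put $\epsilon=1/(8b^4)$. Let $\mathcal{F}_L(E)$ be the set of $L$-Lipschitz maps $f\colon E\to Y$ such that $d(f(o),y_0)\leq L$ and each ball of radius $L$ has fewer than $\epsilon n$ preimages.

\begin{lemma}\label{lem:matching}
There is a constant $c'>0$ such that, for each $L$ and each sufficiently large $E$, one can add a matching to $E$ so that the resulting graph has girth at least $c'\log n$ and no member of $\mathcal{F}_L(E)$ is $L$-Lipschitz on it.
\end{lemma}
\begin{proof}
Counting along a spanning tree gives $|\mathcal{F}_L(E)|\leq b^n$. Choose $c'\leq c$ so that, for large $n$, balls of radius $c'\log n$ in graphs of degree at most $7$ have at most $n/8$ vertices.

We add $\lceil n/4\rceil$ edges one at a time. At each step, pick an unmatched vertex $x$. At least $n/4$ unmatched vertices $x'$ are farther than $c'\log n$ from $x$ in the current graph, and joining $x$ to any of them preserves the bound on the girth. For each $f\in\mathcal{F}_L(E)$, fewer than $\epsilon n$ of them satisfy $d(f(x),f(x'))\leq L$. By averaging, some choice of $x'$ multiplies the number of maps that remain $L$-Lipschitz by at most $4\epsilon$. At the end, this number is at most $b^n(4\epsilon)^{n/4}<1$.
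\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nomax}]
Take a rapidly growing sequence of graphs from Lemma \ref{lem:matching}, in which each value of $L$ is used infinitely often. Let $G$ be a finitely generated group that contains them isometrically. After translating each copy, we may assume that its vertex $o$ is the identity.

Suppose that $f\colon G\to Y$ is semi-regular. Choose $L$ so that $f$ is $L$-Lipschitz and $d(f(1),y_0)\leq L$. For infinitely many of the embedded graphs $E$, the restriction $f|_E$ cannot belong to $\mathcal{F}_L(E)$. So some ball $B(y,L)$ has at least $\epsilon n$ preimages in $E$.

By expansion, there is an $\eta>0$ such that deleting any $\eta n$ or fewer vertices from $E$ leaves a component with at least $n/2$ vertices. There is also a $t$, independent of $n$, such that the $t$-neighborhood of any set of at least $\epsilon n$ vertices misses at most $\eta n$ vertices. Therefore $f^{-1}(B(y,L+tL))$ has a $1$-component with at least $n/2$ vertices. As $n$ is arbitrarily large and $G$ has bounded degree, this contradicts the semi-regularity of $f$.

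Thus $G\not\preceq Y$. Since $Y$ and $G$ are both subgraphs of $Y\times G$, it follows that $Y\prec Y\times G$.
\end{proof}

\end{document}
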